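\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The Schr\"odinger conjecture for decaying potentials]{The Schr\"odinger conjecture fails for potentials arbitrarily close to $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

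\begin{document}

\begin{abstract}
Let $\omega$ tend to infinity arbitrarily slowly. We construct a smooth potential on the half-line with $V(s)^2\le \omega(s)/(s\log s)$ and $\int_0^sV^2\le\omega(s)$ such that the spectrum of the Schr\"odinger operator is purely absolutely continuous and fills $[0,\infty)$, while at every positive energy every nonzero solution is unbounded. The same is done for Dirac operators and for orthogonal polynomials on the unit circle. The spectral densities are positive almost everywhere, and the Christoffel functions off the spectrum decay as slowly as we please.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a continuous real function on $\R_+=[0,\infty)$. Consider the Dirac system
\begin{gather}\label{eq: dirac}
u_2'+qu_2=\lambda u_1,\qquad -u_1'+qu_1=\lambda u_2,
\end{gather}
and let $u(s,\lambda)$ be its solution with $u(0,\lambda)=(1,0)$. Denote by $\sigma$ the spectral measure of the Dirac operator with the boundary condition $u_2(0)=0$. The eigenfunction expansion maps $L^2([0,s],\Cm^2)$ isometrically onto the Paley--Wiener space $\PW_{[-s,s]}$ with the norm of $L^2(\R,\sigma)$, see \cite{Denisov}. Therefore the Christoffel function
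\begin{gather*}
m_r(z)=\inf\bigl\{\|f\|_{L^2(\R,\sigma)}\colon f\in\PW_{[0,r]},\ f(z)=1\bigr\}
\end{gather*}
satisfies
\begin{gather}\label{eq: christoffel}
m_{2s}(z)^{-2}=e^{-2s\Im z}\int_0^s|u(t,z)|^2\,dt.
\end{gather}
For $\Im z>0$ it tends to zero exactly when the logarithmic integral of $\sigma$ diverges. The rate of this decay was estimated by Gubkin \cite{Gubkin}, following the work of Borichev, Kononova and Sodin \cite{BKS} on polynomials. We are interested in what can happen to the eigenfunctions at real energies once the logarithmic integral is allowed to diverge, however slowly.
\medskip

Bounded eigenfunctions produce absolutely continuous spectrum \cite{Stolz,Simon96}. The \emph{Schr\"odinger conjecture}, see Maslov, Molchanov and Gordon \cite{MMG}, is the converse statement: the eigenfunctions are bounded at almost every point of the essential support of the absolutely continuous spectrum. Last and Simon \cite{LastSimon} proved an averaged version of it. For potentials in $L^p$ with $1\le p<2$, and in particular for $V(s)=O(s^{-1/2-\epsilon})$, it holds by the theorem of Christ and Kiselev \cite{CK}. For $V\in L^2$ the absolutely continuous spectrum is still essentially supported on $\R_+$, as shown by Deift and Killip \cite{DK}, and the boundedness of eigenfunctions is known as the nonlinear Carleson problem \cite{MTT}.

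Avila \cite{Avila} disproved the conjecture in general. His potentials are ergodic, so they do not decay. The standard examples showing that $L^2$ is a threshold for decaying potentials, see \cite{KLS}, have no absolutely continuous spectrum, so they say nothing about the conjecture. Our main result is that it fails immediately beyond $L^2$, for all positive energies and all solutions.

Throughout the paper $\omega$ is an arbitrary positive nondecreasing function on $\R_+$ that tends to infinity.

\begin{thm}\label{thm: schrodinger}
There exists a real $V\in C^\infty(\R_+)$ that vanishes on $[0,2]$, satisfies
\begin{gather*}
V(s)^2\le\frac{\omega(s)}{s\log s},\qquad \int_0^sV(t)^2\,dt\le\omega(s),\qquad s\ge2,
\end{gather*}
and has the following properties\textup{:}
\begin{enumerate}
\item[$(i)$] the spectral measure of $-d^2/ds^2+V$ with the Dirichlet boundary condition is equivalent to the Lebesgue measure on $\R_+$\textup{;}
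\item[$(ii)$] for every $E>0$, every nonzero solution of $-\psi''+V\psi=E\psi$ is unbounded.
\end{enumerate}
\end{thm}

Thus $V$ can be taken to be $o(s^{-1/2})$, and then it belongs to every $L^p$ with $p>2$. For comparison, the bound $V(s)^2\le 1/(s\log^{1+\epsilon}s)$ already implies $V\in L^2$. We deduce Theorem \ref{thm: schrodinger} from its Dirac version, which also controls the zeros of the spectral density.

\begin{thm}\label{thm: dirac}
Let $\Psi\ge0$ be a nondecreasing function on $\R_+$ with $\Psi(t)=o(\log t)$ as $t\to\infty$. There exists a real $q\in C^\infty(\R_+)$ that vanishes on $[0,2]$, satisfies $|q|\le1$ and
\begin{gather}\label{eq: size of q}
q(s)^2+q'(s)^2\le\frac{\omega(s)}{s\log s},\qquad \int_0^s(q^2+q'^2)\,dt\le\omega(s),\qquad s\ge2,
\end{gather}
and has the following properties\textup{:}
\begin{enumerate}
\item[$(i)$] the measure $\sigma$ is absolutely continuous, $\sigma'>0$ a.\,e.\ on $\R$, and
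\begin{gather}\label{eq: loglog}
\int_\R\Psi\Bigl(\log^+\frac1{\sigma'(\lambda)}\Bigr)\frac{d\lambda}{1+\lambda^2}<\infty;
\end{gather}
\item[$(ii)$] $m_r(z)^2\ge2\Im z\cdot e^{-\omega(r)/\Im z}$ for all $r>0$ and $\Im z>0$\textup{;}
\item[$(iii)$] for every real $\lambda\ne0$, every nonzero solution of \eqref{eq: dirac} is unbounded.
\end{enumerate}
\end{thm}

In Section \ref{sec: circle} we obtain a weight on the unit circle that is positive almost everywhere and whose orthonormal polynomials are unbounded at every point. The results do not concern square-integrable potentials. We also do not claim that the factor $\omega$ in the pointwise bounds is necessary.
\medskip

The proof rests on one observation. A potential may be reflectionless outside a set of energies of small density $\epsilon$, while the transfer matrix of its left half is as large as $K^{c\epsilon}$ at energies with no reflection. Here $K$ is the number of components of the set. Many such potentials can share the same small set, so the solutions grow and come back at all energies, and the spectral density is damaged only on that set.

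Several ingredients have predecessors. The growth comes from a logarithmically divergent sum of contributions of narrow intervals. A sum of this kind drives Avila's construction, which uses slow deformations of periodic potentials, and also Kolmogorov's divergent Fourier series. Sparse sequences of nearly reflectionless bumps were considered by Molchanov \cite{Molchanov}, and oscillating pieces aimed at prescribed energies were used by Remling \cite{Remling}.
\medskip

\paragraph*{\textbf{Notation.}}
We write $|W|$ for the Lebesgue measure of a set, $\one_W$ for its indicator, and $\langle\lambda\rangle=1+|\lambda|$. The norm in $\Cm^2$ is Euclidean and $\|\cdot\|$ is the operator norm. A subscript on a constant $C$ shows what the constant depends on.

\section{Upper bounds}

For $c\in L^1(\R)$ let $Y[c]$ be the solution of
\begin{gather}\label{eq: Y}
Y'(s)=\begin{pmatrix}0&\overline{c(s)}\\ c(s)&0\end{pmatrix}Y(s),\qquad Y(-\infty)=I.
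\end{gather}
It has the form
\begin{gather*}
Y=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad |a|^2-|b|^2=1,\qquad \|Y\|=\|Y^{-1}\|=|a|+|b|\le e^{\|c\|_1}.
\end{gather*}
In particular, $\log\|Y\|\le|b|$. For a complex potential $p\in L^1(\R)$ and $\lambda\in\R$ we put
\begin{gather*}
Y_p(s,\lambda)=Y\bigl[p(t)e^{-2i\lambda t}\bigr](s),\qquad \ell_p(\lambda)=\log\|Y_p(\infty,\lambda)\|,
\end{gather*}
and denote the entries of $Y_p(\infty,\lambda)$ by $a_p(\lambda)$ and $b_p(\lambda)$. If $(u_1,u_2)$ solves \eqref{eq: dirac}, then
\begin{gather}\label{eq: u and v}
v=\bigl(e^{i\lambda s}(u_1-iu_2),\ e^{-i\lambda s}(u_1+iu_2)\bigr)
\end{gather}
satisfies $v(s)=Y_q(s,\lambda)v(0)$ and $|v|^2=2|u_1|^2+2|u_2|^2$. Here $q$ is extended by zero to $s<0$, and local integrability is enough for finite $s$.

We will use the following symmetries, all immediate from \eqref{eq: Y}.
\begin{itemize}
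\item The shift $p(\cdot-\tau)$ has the matrix $RY_p(s-\tau,\lambda)R^{-1}$, where $R=\diag(e^{i\lambda\tau},e^{-i\lambda\tau})$.
\item Multiplication of $p$ by a unimodular constant conjugates $Y_p$ by a diagonal unitary matrix. For $-p$ this matrix is $J=\diag(1,-1)$.
\item The potential $\rho p(\rho s)e^{2iks}$ has the matrix $Y_p(\rho s,(\lambda-k)/\rho)$.
\end{itemize}
If potentials are supported on consecutive intervals, their matrices multiply. Hence the function $\ell$ of their sum does not exceed the sum of their functions $\ell$.

The next two lemmas are elementary, and we prove them in Section \ref{sec: auxiliary}.

\begin{lemma}\label{lem: perturbation}
Let $\|c\|_1,\|\tilde c\|_1\le B$, and let $Q$, $\widetilde Q$ be the primitives of $c$, $\tilde c$ that vanish at $-\infty$. Then
\begin{gather}
\label{eq: comparison}
\sup_s\bigl\|Y[c](s)-Y[\tilde c](s)\bigr\|\le C_B\sup|Q-\widetilde Q|,
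\\
\label{eq: decay}
\log\|Y[c](\infty)\|\le C_B\bigl(|Q(\infty)|+\sup|Q|^2\bigr).
\end{gather}
\end{lemma}

For a Schwartz function $p$ and $c=pe^{-2i\lambda t}$, integration by parts gives
\begin{gather}\label{eq: by parts}
\sup|Q|\le C\langle\lambda\rangle^{-1},\qquad |Q(\infty)|\le C\langle\lambda\rangle^{-2},
\end{gather}
and hence $\ell_p(\lambda)\le C\langle\lambda\rangle^{-2}$. These constants depend only on a bound for the $L^1$-norms of $p$, $p'$ and $p''$.

\begin{lemma}\label{lem: christoffel}
For $\Im z>0$ we have $m_{2s}(z)^{-2}\le\dfrac1{2\Im z}\exp\Bigl(\dfrac1{\Im z}\displaystyle\int_0^sq^2\,dt\Bigr)$.
\end{lemma}

\section{Lower bounds}

\subsection{Potentials that reflect on a small set}
We need the classical inverse scattering theorem for the self-adjoint Zakharov--Shabat system, see Chapters I and II of Part I in \cite{FT}. In our normalization it reads as follows.

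\begin{thm}[\cite{FT}]\label{thm: scattering}
The map $p\mapsto b_p$ is a bijection of the Schwartz class onto itself. For every Schwartz function $p$, the function $a_p$ extends to a bounded analytic function in the upper half-plane which is continuous and has no zeros in the closed half-plane.
\end{thm}

\begin{lemma}\label{lem: basic}
Let $0<\epsilon<1$, $\delta>0$, let $K\ge2$ be an integer and $W_0=\bigcup_{n=1}^K[-n,-n+\epsilon]$. There exist $p\in C_c^\infty(0,\infty)$ and $s_0>0$ such that
\begin{gather}
\label{eq: basic reflection}
\ell_p(\lambda)\le\one_{W_0}(\lambda)+\delta\langle\lambda\rangle^{-3/2},\qquad\lambda\in\R,
\\
\label{eq: basic growth}
\|Y_p(s_0,\lambda)\|\ge\tfrac12(K/2)^{\epsilon/16},\qquad\lambda\in[0,1].
\end{gather}
\end{lemma}

\begin{proof}
Take a smooth function $0\le\theta\le\pi/4$ supported in $W_0$ whose integral over each component of $W_0$ is at least $\pi\epsilon/8$. By Theorem \ref{thm: scattering} there is a Schwartz function $f$ with $b_f=\tan\theta$.

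Replacing a potential $f(s)$ by $\overline{f(-s)}$ transposes the coefficient matrix in \eqref{eq: Y} and reverses the order of the factors in the iterated integrals. Hence it transposes $Y_f(\infty,\lambda)$, that is, it replaces $b_f$ by $\overline{b_f}$. Our $b_f$ is real, so injectivity gives $f(s)=\overline{f(-s)}$. Let
\begin{gather*}
G(\lambda)=\begin{pmatrix}\alpha&\gamma\\ \bar\gamma&\bar\alpha\end{pmatrix}
\end{gather*}
be the matrix at $s=\infty$ of the potential $f\one_{\R_+}$. By the same symmetry, $Y_f(0,\lambda)=G^T$ and $Y_f(\infty,\lambda)=GG^T$. Thus
\begin{gather*}
a_f=(\alpha+i\gamma)(\alpha-i\gamma),\qquad b_f=\alpha\bar\gamma+\bar\alpha\gamma.
\end{gather*}
The iterated integrals for $\alpha-1$ and $\gamma$ contain only the exponentials $e^{2i\lambda(s_1-s_2+s_3-\dots)}$ with $s_1>s_2>\dots>0$. Therefore these two functions are Fourier transforms of integrable functions on a half-line. They are analytic in the upper half-plane, continuous in its closure, and tend to zero at infinity. Since $a_f$ has no zeros there, the function
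\begin{gather*}
\mu=\frac{\alpha+i\gamma}{\alpha-i\gamma}
\end{gather*}
has a continuous logarithm in the closed half-plane that vanishes at infinity. On the real line,
\begin{gather}\label{eq: mu}
\mu=\frac{(\alpha+i\gamma)(\bar\alpha+i\bar\gamma)}{|\alpha-i\gamma|^2}=\frac{1+i\tan\theta}{|\alpha-i\gamma|^2}.
\end{gather}
It follows that $\Im\log\mu=\theta$ on $\R$, and so
\begin{gather*}
\log\mu(z)=\frac1\pi\int_\R\frac{\theta(t)\,dt}{t-z}.
\end{gather*}
For $\lambda\in[0,1]$ we have $\theta(\lambda)=0$, and \eqref{eq: mu} gives
\begin{gather*}
2\log\|Y_f(0,\lambda)\|\ge2\log|\alpha-i\gamma|=\frac1\pi\int_\R\frac{\theta(t)\,dt}{\lambda-t}\ge\frac\epsilon8\sum_{n=1}^K\frac1{n+1}\ge\frac\epsilon8\log\frac K2.
\end{gather*}
We also have $\ell_f\le|b_f|\le\one_{W_0}$.

It remains to truncate $f$. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near the origin and let $f_n(s)=\chi(s/n)f(s)$. By \eqref{eq: comparison}, $Y_{f_n}\to Y_f$ uniformly in $s$ and $\lambda$. By \eqref{eq: decay} and \eqref{eq: by parts}, $\ell_{f_n}(\lambda)\le C\langle\lambda\rangle^{-2}$ with $C$ independent of $n$. The second fact gives \eqref{eq: basic reflection} for $f_n$ outside a fixed bounded interval, and the first gives it on that interval when $n$ is large. We take $p=f_n(\cdot-s_0)$ with large $n$ and $s_0$.
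\end{proof}

\subsection{Growth of all solutions}
In Lemma \ref{lem: basic} the set $W_0$ has much larger measure than the interval on which we have growth. We now let $K$ such intervals share one reflecting set.

\begin{prop}\label{prop: block}
Let $M\ge1$ and $\eta>0$. For every sufficiently large integer $K$ there exist $g\in C_c^\infty(0,\infty)$ and a compact set $W\subset[-1,1)$ with $|W|\le C_M/\log K$ such that
\begin{gather}
\label{eq: block reflection}
\ell_g(\lambda)\le3K\one_W(\lambda)+\eta\langle\lambda\rangle^{-3/2},\qquad\lambda\in\R,
\\
\label{eq: block growth}
\max_s|Y_g(s,\lambda)v|\ge M|v|,\qquad\lambda\in[0,1],\quad v\in\Cm^2.
\end{gather}
\end{prop}

\begin{proof}
Define $\epsilon$ by $(K/2)^{\epsilon/16}=84M$, so that $\epsilon<1$ for large $K$. Apply Lemma \ref{lem: basic} with $\delta$ such that $3K^{5/2}\delta\le\min(\eta,\log2)$. Take $L>s_0$ with $\supp p\subset(0,L)$ and put
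\begin{gather*}
h(s)=p(s)+p(s-L)-p(s-2L).
\end{gather*}
Fix $\lambda\in[0,1]$ and $v\in\Cm^2$. Denote
\begin{gather*}
G=Y_p(s_0,\lambda),\qquad \Phi=\diag(e^{-i\lambda L},e^{i\lambda L})\,Y_p(\infty,\lambda).
\end{gather*}
We have $\|G\|\ge42M$, $\det\Phi=1$ and $\|\Phi^{\pm1}\|\le2$. The norms of $Y_h(s,\lambda)v$ at the points $s_0$, $s_0+L$, $s_0+2L$ are
\begin{gather*}
|Gv|,\qquad|G\Phi v|,\qquad|GJ\Phi^2v|.
\end{gather*}
Let $A$ be the largest of them. The identity $\Phi^2=(\operatorname{tr}\Phi)\Phi-I$ gives $|G\Phi^2v|\le5A$. On the other hand, if $a$ and $b$ are the entries of $G$, then
\begin{gather*}
G^*G+JG^*GJ=2(|a|^2+|b|^2)I\ge\|G\|^2I.
\end{gather*}
Applying this to the vector $\Phi^2v$ we get $26A^2\ge\|G\|^2|v|^2/16$. Therefore
\begin{gather}\label{eq: triple}
\max_s|Y_h(s,\lambda)v|\ge2M|v|,\qquad\lambda\in[0,1].
\end{gather}

Next, let $h_n(s)=e^{2ins}h(s)$ and
\begin{gather*}
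g_0(s)=\sum_{n=0}^{K-1}h_n(s-3Ln),\qquad W_1=\bigcup_{n=0}^{K-1}(W_0+n)=\bigcup_{n=-K}^{K-2}[n,n+\epsilon].
\end{gather*}
Since $\langle\lambda\rangle\le K\langle\lambda-n\rangle$ for $0\le n<K$, inequality \eqref{eq: basic reflection} gives
\begin{gather*}
\ell_{g_0}(\lambda)\le3\sum_{n=0}^{K-1}\ell_p(\lambda-n)\le3K\one_{W_1}(\lambda)+\eta\langle\lambda\rangle^{-3/2}.
\end{gather*}
Suppose that $\lambda\in[n,n+1]$ with $0\le n<K$. The set $W_0$ lies to the left of the origin, hence $\lambda-j\notin W_0$ for $j<n$. Thus the product of the matrices of the summands preceding $h_n$ has norm at most $e^{3K\delta}\le2$, and so does its inverse. Applying \eqref{eq: triple} at the point $\lambda-n$, we obtain $\max_s|Y_{g_0}(s,\lambda)v|\ge M|v|$ for all $\lambda\in[0,K]$.

Finally, put $g(s)=K^{-1}g_0(s/K)$ and $W=K^{-1}W_1$. Then $Y_g(s,\lambda)=Y_{g_0}(s/K,K\lambda)$ and $|W|\le2\epsilon$, which proves the proposition.
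\end{proof}

\subsection{Real wave packets}
For $g$ from Proposition \ref{prop: block} and $k,\rho>0$ define the real potential
\begin{gather*}
g_{k,\rho}(s)=2\Re\bigl(\rho g(\rho s)e^{2iks}\bigr).
\end{gather*}
We call it a packet. For $\rho\le1$ we have
\begin{gather}\label{eq: packet size}
|g_{k,\rho}|+|g_{k,\rho}'|\le C_g(1+k)\rho.
\end{gather}

\begin{lemma}\label{lem: packet}
Let $k_0>0$. If $\rho$ is sufficiently small, then for all $k\ge k_0$ and $\lambda=k+\rho\kappa\ge0$ we have
\begin{gather}
\label{eq: packet reflection}
\ell_{g_{k,\rho}}(\lambda)\le3K\one_W(\kappa)+2\eta\langle\kappa\rangle^{-3/2},
\\
\label{eq: packet growth}
\max_s|Y_{g_{k,\rho}}(s,\lambda)v|\ge\tfrac12M|v|\quad\text{if }\kappa\in[0,1].
\end{gather}
\end{lemma}

\begin{proof}
We have $Y_{g_{k,\rho}}(s,\lambda)=Y[c](\rho s)$, where
\begin{gather*}
c(t)=g(t)e^{-2i\kappa t}+\overline{g(t)}e^{-2i\kappa't},\qquad \kappa'=\frac{\lambda+k}\rho\ge\max\Bigl(|\kappa|,\frac{k_0}\rho\Bigr).
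\end{gather*}
By \eqref{eq: by parts}, the primitive of the second term is bounded by $C_g\rho/k_0$. Hence \eqref{eq: comparison} gives
\begin{gather*}
\sup_t\|Y[c](t)-Y_g(t,\kappa)\|\le C_g\rho/k_0.
\end{gather*}
For small $\rho$ this implies \eqref{eq: packet growth}, and also \eqref{eq: packet reflection} for $\kappa$ in any fixed bounded interval. For large $|\kappa|$ we apply \eqref{eq: by parts} to both terms of $c$, and \eqref{eq: decay} gives $\ell_{g_{k,\rho}}(\lambda)\le C_g\langle\kappa\rangle^{-2}\le2\eta\langle\kappa\rangle^{-3/2}$.
\end{proof}

\section{Proofs of Theorems \ref{thm: schrodinger} and \ref{thm: dirac}}\label{sec: proofs}

\subsection{Construction of the potential}\label{sec: construction}
The potential $q$ is a sum of shifted packets with disjoint supports. It is built in stages $m=2,3,\dots$, and stage $m$ treats the energies in $I_m=[1/m,m]$.

Suppose that the previous stages lie in $[0,X]$, where $X\ge2$, and let $B$ be the sum of the $L^1$-norms of their packets. Apply Proposition \ref{prop: block} with
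\begin{gather*}
M=2me^{B+1},\qquad\eta=2^{-m}/30.
\end{gather*}
Since $\Psi(t)=o(\log t)$, we can take $K=K_m\ge2K_{m-1}$, where $K_1=1$, so large that
\begin{gather}\label{eq: choice of K}
m|W|\bigl(1+\Psi(600K_m)\bigr)\le2^{-m}.
\end{gather}
Fix the resulting function $g$ and a number $L\ge1$ with $\supp g\subset(0,L)$.

For a large integer $N$ split $I_m$ into consecutive intervals $[k_j,k_{j+1}]$ of lengths
\begin{gather*}
\rho_j=d/j,\qquad N\le j\le N^2.
\end{gather*}
The number $d$ is determined by $\sum\rho_j=|I_m|$, so $1/(2\log N)\le d\le m/\log N$. Let $t_j=2Lj^2/d$. Then $t_{j+1}-t_j\ge4L/\rho_j$, and we define
\begin{gather*}
q(s)=g_{k_j,\rho_j}(s-t_j-\xi_j),\qquad s\in[t_j,t_{j+1}].
\end{gather*}
The shifts $\xi_j\in[0,2L/\rho_j]$ will be chosen in Section \ref{sec: singular}. Until then all estimates hold for every choice of the shifts, and no other parameter depends on them. Outside the intervals $[t_j,t_{j+1}]$ of all stages we put $q=0$.

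If $N$ is large and $s\in[t_j,t_{j+1}]$, then $s\le8Lj^2/d\le N^5$. Hence $\rho_j^2s\log s\le40Lm$. By \eqref{eq: packet size}, on the interval occupied by stage $m$ we have
\begin{gather*}
q(s)^2+q'(s)^2\le\frac{C_{g,m}}{s\log s},\qquad \int(q^2+q'^2)\,ds\le C_{g,m}\sum_j\rho_j\le mC_{g,m}.
\end{gather*}
The constants do not depend on $N$, whereas the starting point $t_N$ tends to infinity with $N$. We fix $N$ so large that $t_N>X$, $|q|\le1$, and $\omega(t_N)$ exceeds $mC_{g,m}$ plus the integral of $q^2+q'^2$ over the previous stages. This gives \eqref{eq: size of q}. We also require that $m\rho_N\le2^{-m}$ and that Lemma \ref{lem: packet} with $k_0=1/m$ applies to all $\rho\le\rho_N$.

Part $(ii)$ of Theorem \ref{thm: dirac} now follows from \eqref{eq: size of q} and Lemma \ref{lem: christoffel}.

\subsection{Unboundedness of solutions}\label{sec: unbounded}
Fix a stage and denote $\kappa_j=(\lambda-k_j)/\rho_j$. We claim that
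\begin{gather}\label{eq: sum of tails}
\sum_j\langle\kappa_j\rangle^{-3/2}\le15,\qquad\lambda\in\R.
\end{gather}
Outside $I_m$ the sum is at most its value at the nearest endpoint, so assume that $\lambda\in[k_i,k_{i+1}]$. For $j>i$ we have $|\kappa_j|\ge j-i-1$, because the lengths decrease. For $j\le i$ we have $\kappa_j\ge\frac12\min(i-j,j)$, because $\rho_n\ge\rho_j/2$ for $n\le2j$. Thus the sum does not exceed $3\sum_{n\ge0}(1+n/2)^{-3/2}\le15$.

Let $\lambda\in[k_i,k_{i+1}]$ and $v\in\Cm^2$. For $j<i$ we have $\kappa_j\ge1$ and hence $\kappa_j\notin W$. By \eqref{eq: packet reflection} and \eqref{eq: sum of tails}, the functions $\ell$ of these packets add up to at most $30\eta<1$. Therefore $|Y_q(t_i,\lambda)v|\ge e^{-B-1}|v|$, and \eqref{eq: packet growth} yields
\begin{gather*}
\max_{t_i\le s\le t_{i+1}}|Y_q(s,\lambda)v|\ge\tfrac12Me^{-B-1}|v|=m|v|.
\end{gather*}
Every $\lambda>0$ belongs to $I_m$ for all large $m$. Since $q$ is real, we also have $Y_q(s,-\lambda)=\overline{Y_q(s,\lambda)}$. In view of \eqref{eq: u and v}, this proves part $(iii)$.

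\subsection{The spectral density}
Enumerate the packets of all stages from left to right by $n=1,2,\dots$, and let $s_n$ be the right end of the interval $[t_j,t_{j+1}]$ containing the $n$-th packet. We use the standard fact that
\begin{gather}\label{eq: approximation}
d\sigma_n=\frac{d\lambda}{\pi|u(s_n,\lambda)|^2}
\end{gather}
is the spectral measure for the potential $q\one_{[0,s_n]}$ and that $\sigma_n\to\sigma$ vaguely, see \cite{Denisov}. All these measures are even.

Let $\Lambda(\lambda)$ be the sum of the functions $\ell$ of all packets. It is even, it does not depend on the shifts, and
\begin{gather}\label{eq: between packets}
e^{-\Lambda(\lambda)}\le|u(s,\lambda)|\le e^{\Lambda(\lambda)}
\end{gather}
for every $s$ lying between two packets. For stage $m$ put $W_m=\bigcup_j(k_j+\rho_jW)$. Then $|W_m|\le m|W|$ and $W_m\subset(0,\infty)$. By \eqref{eq: sum of tails}, at most $45$ indices $j$ satisfy $|\kappa_j|\le1$. Hence \eqref{eq: packet reflection} gives
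\begin{gather}\label{eq: Lambda}
\Lambda(\lambda)\le\frac12+135\sum_{m\ge2}K_m\one_{W_m}(|\lambda|).
\end{gather}
By \eqref{eq: choice of K}, almost every point belongs to finitely many sets $W_m$. So $\Lambda<\infty$ a.\,e., and passing to the limit in \eqref{eq: approximation} we obtain
\begin{gather*}
\sigma'\ge\pi^{-1}e^{-2\Lambda}>0\quad\text{a.\,e.}
\end{gather*}
If $|\lambda|$ lies in none of the sets $W_m$, this gives $\log(1/\sigma')\le3$. If $W_m$ is the last set containing $|\lambda|$, it gives $\log(1/\sigma')\le600K_m$, since the numbers $K_m$ at least double at each stage. Now \eqref{eq: loglog} follows from \eqref{eq: choice of K}.

\subsection{Absence of the singular part}\label{sec: singular}
We choose the shifts independently at random. For a packet with parameters $L$ and $\rho$, let $\xi$ be the sum of two independent variables uniformly distributed on $[0,L/\rho]$. Then
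\begin{gather}\label{eq: characteristic}
|\E e^{2ix\xi}|\le\rho^2/x^2,\qquad x\in\R\setminus\{0\}.
\end{gather}
For the solution $u(s,\lambda)$, the vector \eqref{eq: u and v} at $s_n$ has the form $(F_n,\overline{F_n})$, where $|F_n|=|u(s_n,\lambda)|$. Put $F_0=1$. Let $a$ and $b$ be the entries of the matrix of the $n$-th packet before it is shifted, and let $t+\xi$ be its shift. We have
\begin{gather*}
F_n=aF_{n-1}+\bar be^{2i\lambda(t+\xi)}\overline{F_{n-1}}.
\end{gather*}
With $\tau=|b/a|<1$ this gives
\begin{gather}\label{eq: poisson}
\frac{|F_{n-1}|^2}{|F_n|^2}=\frac{1-\tau^2}{|1-\tau e^{i(2\lambda\xi+\vartheta)}|^2}=\sum_{l\in\mathbb Z}\tau^{|l|}e^{il(2\lambda\xi+\vartheta)},
\end{gather}
where the phase $\vartheta$ is determined by $\lambda$ and the previous shifts. By \eqref{eq: characteristic}, the mean of \eqref{eq: poisson} over $\xi$ is at most $1+4\rho^2/\lambda^2$. The sum of $\rho^2$ over stage $m$ is at most $m\rho_N\le2^{-m}$. Consequently,
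\begin{gather}\label{eq: mean density}
\E|F_n(\lambda)|^{-2}\le e^{4/\lambda^2},\qquad n\ge1,\quad\lambda\ne0.
\end{gather}

Let $I$ be an open interval with compact closure in $(0,\infty)$ and put
\begin{gather*}
Z_A=\liminf_{n\to\infty}\sigma_n\bigl(I\cap\{\Lambda>A\}\bigr),\qquad A>0.
\end{gather*}
For every open set $U\subset I$, the vague convergence and \eqref{eq: between packets} give
\begin{gather*}
\sigma(U)\le\liminf_{n\to\infty}\sigma_n(U)\le e^{2A}|U|+Z_A.
\end{gather*}
Hence the singular part of $\sigma$ satisfies $\sigma_s(I)\le Z_A$ for every $A$. By Fatou's lemma and \eqref{eq: mean density},
\begin{gather*}
\E Z_A\le C_I\,|I\cap\{\Lambda>A\}|\to0,\qquad A\to\infty.
\end{gather*}
Thus $\sigma_s(I)=0$ almost surely. Exhausting $(0,\infty)$ by countably many intervals, we find shifts for which $\sigma_s$ is concentrated at the origin. Finally, $\Lambda(0)\le1/2$ by \eqref{eq: Lambda}. By \eqref{eq: between packets}, the function $|u(\cdot,0)|$ is bounded below on a set of infinite measure. So $0$ is not an eigenvalue and $\sigma_s=0$. Theorem \ref{thm: dirac} is proved.\qed

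\subsection{Schr\"odinger operators}
\begin{proof}[Proof of Theorem \ref{thm: schrodinger}]
We may assume that $\omega(s)\le\log(2+s)$. Take $q$ constructed above with $\omega/2$ in place of $\omega$, and put $V=q^2-q'$. Since $|q|\le1$, we have $V^2\le2(q^2+q'^2)$. This gives the required estimates and shows that $V$ is bounded.

Let $\lambda>0$. A function $\psi$ solves $-\psi''+V\psi=\lambda^2\psi$ if and only if the pair
\begin{gather*}
u_1=(\psi'+q\psi)/\lambda,\qquad u_2=\psi
\end{gather*}
solves \eqref{eq: dirac}. If $\psi$ is bounded, then so are $\psi''$ and $\psi'$, and hence so is this pair. By part $(iii)$ of Theorem \ref{thm: dirac}, $\psi=0$.

The quadratic form of the Dirichlet operator is $\|\psi'+q\psi\|_2^2$. Therefore the operator is nonnegative and has trivial kernel. The solution with $\psi(0)=0$, $\psi'(0)=1$ is $u_2(s,\lambda)/\lambda$, and $q$ vanishes near $s_n$. Thus, in the variable $\lambda=\sqrt E>0$, the spectral measure for the potential $V\one_{[0,s_n]}$ equals
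\begin{gather*}
\frac{2\lambda^2\,d\lambda}{\pi\bigl(\psi'(s_n)^2+\lambda^2\psi(s_n)^2\bigr)}=2\lambda^2\,d\sigma_n.
\end{gather*}
Letting $n\to\infty$, we see that the spectral measure for $V$ is the image of $2\lambda^2\,d\sigma$, $\lambda>0$, under the map $\lambda\mapsto\lambda^2$. It is equivalent to the Lebesgue measure on $\R_+$ by part $(i)$ of Theorem \ref{thm: dirac}.
\end{proof}

\section{Examples. Measures on the unit circle}\label{sec: circle}

Let $w\,d\theta/2\pi$ be a probability measure on the unit circle $\T$, with orthonormal polynomials $\phi_n$ and Verblunsky coefficients $\alpha_n$. If $w>0$ a.\,e., then $|\phi_n|^2w\to1$ in $L^1$ by a theorem of M\'at\'e, Nevai and Totik \cite{MNT}. This convergence has no pointwise counterpart.

\begin{thm}\label{thm: circle}
Let $\Psi$ be as in Theorem \ref{thm: dirac}. There exists a probability density $w$ on $\T$ such that $w>0$ a.\,e., $\Psi(\log^+(1/w))\in L^1(\T)$,
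\begin{gather*}
|\alpha_n|^2\le\frac{\omega(n)}{n\log n},\qquad\sum_{j\le n}|\alpha_j|^2\le\omega(n),\qquad n\ge2,
\end{gather*}
and $\sup_n|\phi_n(z)|=\infty$ for every $z\in\T$.
\end{thm}

\begin{proof}
We use three standard facts, see Chapter 1 in \cite{SimonOPUC}. Every sequence in the open unit disk is the sequence of Verblunsky coefficients of a probability measure. This measure is the weak limit of $|\phi_n|^{-2}d\theta/2\pi$. On $\T$ the functions $F_n=z^n\overline{\phi_n}$ satisfy
\begin{gather*}
F_n=(1-|\alpha_{n-1}|^2)^{-1/2}\bigl(F_{n-1}-\alpha_{n-1}z^n\overline{F_{n-1}}\bigr),\qquad F_0=1.
\end{gather*}
Given complex numbers $\beta_n$, $n\ge1$, put $\alpha_{n-1}=-\overline{\beta_n}\tanh|\beta_n|/|\beta_n|$, so that $|\alpha_{n-1}|\le|\beta_n|$. For $z=e^{2i\lambda}$ the recursion says that $(F_n,\overline{F_n})$ is the image of $(1,1)$ under $Y[c](n)$, where $c=\beta_ne^{-2i\lambda n}$ on $(n-1,n]$ and $c=0$ on the negative half-line.

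As a packet we take the sequence $\beta_n=\rho g(\rho n)e^{2ikn}$. Choose $\lambda$ modulo $\pi$ so that $\lambda=k+\rho\kappa$ with $|\rho\kappa|\le\pi/2$. Then $c=\rho g(\rho n)e^{-2i\kappa\rho n}$ on $(n-1,n]$. As $\rho\to0$, the function $\rho^{-1}c(t/\rho)$ tends to $g(t)e^{-2i\kappa t}$ in $L^1$, uniformly for bounded $\kappa$. Since $|1-e^{-2i\rho\kappa}|\ge\rho|\kappa|$, summation by parts gives \eqref{eq: by parts} with $\kappa$ in place of $\lambda$, uniformly in $\rho\le1$. So Lemma \ref{lem: perturbation} yields \eqref{eq: packet reflection} and \eqref{eq: packet growth} for these packets, for all $k$ and small $\rho$.

Now run the construction of Section \ref{sec: construction} with $I_m=[l\pi/4,(l+1)\pi/4]$, where $l\in\{0,1,2,3\}$ is the residue of $m$ modulo $4$. We still have $d$ comparable to $1/\log N$, so the size estimates persist. Shift the $j$-th packet by the integer $\lceil t_j\rceil$. Instead of the random shifts, multiply the packets by independent factors uniformly distributed on $\T$.

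For $\lambda\in I_m$ no reduction modulo $\pi$ is needed, so the argument of Section \ref{sec: unbounded} applies. Each $\lambda\in[0,\pi]$ lies in infinitely many intervals $I_m$, and $|Y[c]v|$ changes by a bounded factor between consecutive integers. Hence $\sup_n|F_n|=\infty$ everywhere on $\T$.

For arbitrary $\lambda\in[0,\pi]$ we apply \eqref{eq: sum of tails} at the three points $\lambda$, $\lambda\pm\pi$. This gives \eqref{eq: Lambda} with tripled constants and with $W_m$ taken modulo $\pi$. After replacing $600$ by $1800$ in \eqref{eq: choice of K}, we obtain $w>0$ a.\,e.\ and the integrability of $\Psi(\log^+(1/w))$. The phase in \eqref{eq: poisson} is now uniformly distributed, so $\E|F_n|^{-2}=1$ at the end of each packet. The argument of Section \ref{sec: singular}, with the whole circle in place of $I$, shows that the measure is almost surely absolutely continuous.
\end{proof}

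\section{Proofs of auxiliary results}\label{sec: auxiliary}

\subsection{Perturbation of transfer matrices}
\begin{proof}[Proof of Lemma \ref{lem: perturbation}]
Write $Y=Y[c]$ and $\widetilde Y=Y[\tilde c]$. Let $D$ be the off-diagonal Hermitian matrix with lower left entry $Q-\widetilde Q$. Then $(\widetilde Y^{-1}Y)'=\widetilde Y^{-1}D'Y$. Integration by parts gives
\begin{gather*}
\|\widetilde Y^{-1}(s)Y(s)-I\|\le e^{2B}(1+2B)\sup|Q-\widetilde Q|,
\end{gather*}
and \eqref{eq: comparison} follows. Next, the entries of $Y$ satisfy $b'=Q'a$ and $a'=\bar cb$, hence
\begin{gather*}
b(s)=Q(s)a(s)-\int_{-\infty}^sQ\,\bar c\,b\,dt.
\end{gather*}
Since $|a|,|b|\le e^B$, we first get $\sup|b|\le e^B(1+B)\sup|Q|$. Substituting this back into the integral, we obtain
\begin{gather*}
|b(\infty)|\le e^B|Q(\infty)|+e^BB(1+B)\sup|Q|^2,
\end{gather*}
which gives \eqref{eq: decay}.
\end{proof}

\subsection{Estimate of the Christoffel function}
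\begin{proof}[Proof of Lemma \ref{lem: christoffel}]
For the solution $u(t,z)$ put $y_1=u_1-iu_2$, $y_2=u_1+iu_2$ and $S=|y_1|^2+|y_2|^2=2|u|^2$. We have $y_1'=-izy_1+qy_2$ and $y_2'=izy_2+qy_1$. Therefore
\begin{gather*}
S'=2S\Im z-4|y_2|^2\Im z+4q\Re(y_1\overline{y_2})\le\Bigl(2\Im z+\frac{q^2}{\Im z}\Bigr)S.
\end{gather*}
For $t\le s$ this gives $|u(t,z)|^2\le\exp\bigl(2t\Im z+\frac1{\Im z}\int_0^sq^2\bigr)$. It remains to substitute this bound into \eqref{eq: christoffel}.
\end{proof}

\end{document}
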